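\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SO}{\mathsf{SO}(3)}
\newcommand{\SU}{\mathsf{SU}(2)}
\DeclareMathOperator{\diag}{diag}

\title{Permissible quantum extensions of classical games\\ with any number of strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum extension of a $2\times2$ game is permissible if relabelling the classical strategies changes it only by an isomorphism. We determine all sets of unitary strategies, of any size, for which each relabelling extends to an isomorphism of the Eisert--Wilkens--Lewenstein games. Apart from degenerate sets, which we also characterize, they are the sets invariant under one of three explicit groups. Only one of these groups is covered by the known sufficient criterion. We also complete the list of permissible four-strategy extensions. One of the other groups yields a six-strategy extension in which mutual cooperation is a strict Nash equilibrium outcome of every Prisoner's Dilemma. For the standard payoffs this equilibrium is unique, and no permissible extension with fewer strategies has a fully cooperative equilibrium.
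\end{abstract}

\section{Introduction}
Quantum game theory asks how a strategic problem changes when the players act on a quantum system \cite{meyer}. In the scheme of Eisert, Wilkens and Lewenstein (EWL) \cite{ewl}, each player applies a unitary operator to one half of an entangled pair. A suitably restricted set of operators makes mutual cooperation an equilibrium of the Prisoner's Dilemma, but this conclusion depends on the restriction \cite{bh,fh}. Frąckiewicz \cite{f16} proposed a test for such restrictions: isomorphic classical games should have isomorphic quantum versions. The set used in \cite{ewl} fails the test. The group $\SU$ passes it \cite{f16}, as does the two-parameter family studied in \cite{fsmp}.

Frąckiewicz and Szopa \cite{fs} solved the problem for one unitary strategy added to the two classical ones. They found 24 operators and three types of games. Frąckiewicz, Gorczyca-Goraj and Szopa \cite{fgs} gave a sufficient criterion for finite sets, namely closure under $U\mapsto iXU$ up to payoff equivalence, and listed five classes of four-strategy games. The equilibria of these classes were examined in \cite{fggns}, and none is fully cooperative. These works leave open which larger sets are permissible, and whether permissibility is compatible with full cooperation.

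The aim of this paper is to remove the bound on the number of strategies. Theorem~\ref{main} gives an explicit necessary and sufficient condition for an arbitrary set, for isomorphisms that extend the classical relabelling. These are the isomorphisms used in \cite{fs,fgs}. For unrestricted isomorphisms we classify the sets with at most four strategies and the sets containing at least one generic strategy. The additional sets matter for equilibria. In the standard Prisoner's Dilemma the extension in \cite{fs} pays $9/4$, and we show that no set satisfying the criterion of \cite{fgs} has mean equilibrium payoff above $13/5$. Our six-strategy extension pays the Pareto-optimal value $3$.

Section 2 recalls the definitions. Section 3 describes the extended game by rotation matrices, a variant of Landsburg's quaternion method \cite{landsburg}; see also \cite{bk}. Section 4 gives an example outside the known criterion. The classification is in Section 5, the Prisoner's Dilemma is treated in Section 6, and Section 7 concludes.

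\section{Preliminaries}
\subsection{Strong isomorphism}
As in \cite{fs}, the numbering of the players is fixed.
\begin{definition}
A strong isomorphism between two-player games with payoff vectors $u$ and $u'$ is a pair $(f,g)$ of bijections between the respective strategy sets such that $u'(f(s_1),g(s_2))=u(s_1,s_2)$ for all profiles.
\end{definition}
We start from a bimatrix game
\[
\Gamma=\begin{pmatrix}\Delta_{00}&\Delta_{01}\\ \Delta_{10}&\Delta_{11}\end{pmatrix},\qquad \Delta_{ij}\in\mathbb R^2 .
\]
Its isomorphic forms arise by swapping the rows, the columns, or both.

\subsection{Eisert--Wilkens--Lewenstein scheme}
Let $X,Y,Z$ be the Pauli matrices, $J=(I\otimes I+iX\otimes X)/\sqrt2$, and
\[
U(\theta,\alpha,\beta)=\begin{pmatrix}e^{i\alpha}\cos\frac\theta2& ie^{i\beta}\sin\frac\theta2\\ ie^{-i\beta}\sin\frac\theta2& e^{-i\alpha}\cos\frac\theta2\end{pmatrix}.
\]
A profile $(U,V)$ has outcome probabilities and payoffs
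\begin{equation}\label{payoff}
p_{ij}=|\langle ij|J^\dagger(U\otimes V)J|00\rangle|^2,\qquad u(U,V)=\sum_{i,j}p_{ij}\Delta_{ij}.
\end{equation}
We identify operators that differ by a phase. The classical strategies are $I$ and $iX$. Throughout, $\cS$ is a set of strategies containing both, and $\Gamma_\cS$ is the game in which each player chooses from $\cS$.

\begin{definition}
The set $\cS$ is \emph{permissible} if for each swap $\Gamma\mapsto\Gamma'$ there is a pair of bijections that is a strong isomorphism from $\Gamma_\cS$ to $\Gamma'_\cS$ for every $\Gamma$. It is \emph{strictly permissible} if these bijections can be chosen to act on $I$ and $iX$ as the swap does.
\end{definition}
For finite $\cS$, allowing the bijections to depend on $\Gamma$ gives the same notion. Indeed, each pair of bijections works on a linear subspace of games, and $\mathbb R^8$ is not a finite union of proper subspaces.

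\section{A classical game with an arbitrary set of unitary strategies}
Put $(\tau_1,\tau_2,\tau_3)=(Y,X,Z)$. The formula $U^\dagger\tau_mU=\sum_nA_{mn}\tau_n$ identifies the group of strategies with $\SO$, and we regard $\cS$ as a subset of $\SO$. The operators $I,Y,X,Z$ become the elements of the group $K=\{\one,D_1,D_2,D_3\}$, where $D_m$ is diagonal with $1$ in place $m$ and $-1$ in the other two places. The classical strategies are $\one$ and $D_2$.

Let $\bar1=2$, $\bar2=1$, $\bar3=3$, and $\bar B_{mn}=B_{\bar m\bar n}$. The map $B\mapsto\bar B$ is an automorphism of $\SO$ that exchanges $D_1$ and $D_2$. Define $E=(E_1,E_2,E_3)$ by
\begin{equation}\label{prob}
p_{ij}=\tfrac14\bigl(1+(-1)^iE_1+(-1)^jE_2+(-1)^{i+j}E_3\bigr).
\end{equation}
We write $\diag A$ for the vector of diagonal entries of $A$.

\begin{lemma}
For all strategies $A,B$ we have $E(A,B)=\diag(A\bar B^T)$, that is,
$E_m(A,B)=\sum_nA_{mn}B_{\bar m\bar n}$.
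\end{lemma}
\begin{proof}
The $E_m$ are the expectations of $Z\otimes I$, $I\otimes Z$ and $Z\otimes Z$ in the final state. The map $M\mapsto JMJ^\dagger$ sends these observables to $\tau_m\otimes\tau_{\bar m}$. In the state $J|00\rangle$, the expectation of $\tau_n\otimes\tau_k$ is $1$ if $k=\bar n$ and $0$ otherwise.
\end{proof}

Consequently, for $D\in K$ and $O\in\SO$,
\begin{equation}\label{sym}
E_m(B,A)=E_{\bar m}(A,B),\qquad E(DA,B)=DE(A,B),\qquad E(DAO,\bar DB\bar O)=E(A,B).
\end{equation}
Swapping the rows of $(p_{ij})$ multiplies $E$ by $D_2$. Thus $(f,g)$ is an isomorphism for the row swap exactly when
\begin{equation}\label{iso}
E(fA,gB)=D_2E(A,B)\qquad(A,B\in\cS).
\end{equation}
By \eqref{sym}, it then follows that $E(gA,fB)=D_1E(A,B)$. So $(g,f)$ handles the column swap, and the composition handles the double swap. Hence $\cS$ is permissible if and only if \eqref{iso} has a solution in bijections of $\cS$.

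Call a solution \emph{strict} if $f\one=D_2$ and $g\one=\one$. Taking $B=\one$ or $A=\one$ in \eqref{iso} then gives
\begin{equation}\label{diags}
\diag fA=D_2\diag A,\qquad \diag gB=\diag B.
\end{equation}
In particular $fD_2=\one$ and $gD_2=D_2$. Strict permissibility therefore means that a strict solution exists.

\section{Significance of relabelling the strategies of both players}
Two strategies $A,A'$ are payoff equivalent if $E(A,B)=E(A',B)$ for all $B\in\cS$. The criterion of \cite{fgs} requires that
\begin{equation}\label{old}
\text{for every $A\in\cS$, the strategy $D_2A$ is payoff equivalent to a member of $\cS$.}
\end{equation}
It corresponds to solving \eqref{iso} with $g$ equal to the identity. However, a row swap may also have to relabel the quantum strategies of the column player.

For example, add the strategies $U_\pm=U(\frac\pi2,\pm\frac\pi8,\mp\frac\pi8)$. With $c=\frac12\cos^2\frac\pi8$ and $s=\frac12\sin^2\frac\pi8$, formula \eqref{payoff} gives
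\[
\bordermatrix{&I&iX&U_+&U_-\cr
I&\Delta_{00}&\Delta_{01}&c\rho_0+s\rho_1&c\rho_0+s\rho_1\cr
iX&\Delta_{10}&\Delta_{11}&s\rho_0+c\rho_1&s\rho_0+c\rho_1\cr
U_+&c\gamma_0+s\gamma_1&s\gamma_0+c\gamma_1&\frac{\Delta_{01}+\Delta_{10}}2&\frac{\rho_0+\rho_1}4\cr
U_-&c\gamma_0+s\gamma_1&s\gamma_0+c\gamma_1&\frac{\rho_0+\rho_1}4&\frac{\Delta_{00}+\Delta_{11}}2},
\]
where $\rho_i=\Delta_{i0}+\Delta_{i1}$ and $\gamma_j=\Delta_{0j}+\Delta_{1j}$. A row swap of $\Gamma$ is undone by exchanging the first two rows and exchanging $U_+$ with $U_-$ for \emph{both} players. The set is therefore strictly permissible. It violates \eqref{old}, because $iXU_+$ earns $(\Delta_{00}+\Delta_{11})/2$ against $U_+$, and this expression does not occur in the third column.

\section{Derivation of necessary and sufficient conditions for invariance}
\subsection{Maps that preserve the outcome probabilities}
Collect the off-diagonal entries of $A\in\SO$ in the plane vectors
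\[
v_1(A)=(A_{12},A_{13}),\qquad v_2(A)=(A_{21},A_{23}),\qquad v_3(A)=(A_{31},A_{32}).
\]
Then $E_m(A,B)=A_{mm}B_{\bar m\bar m}+F_m(A,B)$, where
\[
F_1=v_1(A)\cdot v_2(B),\qquad F_2=v_2(A)\cdot v_1(B),\qquad F_3=A_{31}B_{32}+A_{32}B_{31}.
\]
Since rows and columns have unit length, we may define
\[
\omega(A)=A_{12}^2-A_{21}^2=A_{23}^2-A_{32}^2=A_{31}^2-A_{13}^2 .
\]
A plane vector is \emph{oblique} if both its coordinates are nonzero. A rotation is \emph{full} if all three $v_m$ are oblique, and \emph{cyclic} if its diagonal is zero. The cyclic rotations are signed permutation matrices of 3-cycles, and have $\omega=\pm1$.

\begin{lemma}\label{basic}
Let $A,A'\in\SO$.
\begin{enumerate}
\item[(a)] If both off-diagonal entries of row $m$, or of column $m$, of $A$ vanish, then all four vanish and $A$ commutes with $D_m$.
\item[(b)] If $A$ has two zero entries, it has an entry $\pm1$.
\item[(c)] If $\diag A'=\diag A$, then $A'=DAD$ or $A'=DA^TD$ for some $D\in K$. If $\omega(A)=0$, the first form can be chosen.
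\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we have $A_{mm}=\pm1$. Part (b) is clear if the zeros share a row or a column. Otherwise, orthogonality of their two rows forces a second zero in one of these rows.

For (c), let $A$ correspond to $x_0I+i\sum_mx_m\tau_m$. Then $A_{mm}=2(x_0^2+x_m^2)-1$ and $\omega(A)=\pm16x_0x_1x_2x_3$. The diagonal determines each $x_k$ up to sign. Modulo the global sign, changing an even number of signs is conjugation by an element of $K$, and changing the sign of $x_0$ is transposition. If some $x_k$ vanishes, the number of changes can be taken even.
\end{proof}

Call a pair of maps $h,g\colon\cS\to\SO$ \emph{conservative} if $h\one=g\one=\one$ and
\[
E(hA,gB)=E(A,B)\qquad(A,B\in\cS).
\]
Such maps preserve diagonals, and hence the pair preserves each $F_m$. By \eqref{sym}, the pair $(g,h)$ is conservative too. We say that $h$ \emph{transposes} $A$ if $\omega(hA)=-\omega(A)\ne0$, and similarly for $g$.

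\begin{lemma}\label{cons}
Let $(h,g)$ be conservative.
\begin{enumerate}
\item[(a)] If $v_m(\cS)$ and $v_{\bar m}(\cS)$ both span the plane, then $v_m(hA)$ and $v_m(gA)$ are invertible linear functions of $v_m(A)$.
\item[(b)] If $h$ or $g$ transposes some matrix, then both transpose every $A\in\cS$ with $\omega(A)\neq0$, and all other members of $\cS$ are diagonal or full.
\item[(c)] If both transpose $A$, then $A_{31}A_{32}=0$ or $|A_{31}A_{32}|=|A_{13}A_{23}|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The function $F_m$ is a nondegenerate bilinear form in $v_m(A)$ and $v_{\bar m}(B)$. Choose bases $v_m(A_i)$ and $v_{\bar m}(B_j)$, with $i,j=1,2$. The matrix $F_m(hA_i,gB_j)=F_m(A_i,B_j)$ is invertible, so the $v_{\bar m}(gB_j)$ form a basis. The equations $F_m(hA,gB_j)=F_m(A,B_j)$ now give the claim for $h$. The claim for $g$ is symmetric.

(b) Suppose $h$ transposes $A$ and $g$ does not transpose $B$. Using Lemma~\ref{basic}(c) and \eqref{sym}, move the conjugation from $gB$ to $hA$. This gives $E(A',B)=E(A,B)$ with $A'=DA^TD$ for some $D\in K$. Put $C=\bar B$ and $N=A+A'$. The vectors $v_m(A)$ and $v_m(A')$ are distinct and have equal length, and $v_m(C)$ is orthogonal to their difference. Hence $v_m(C)=\lambda_mv_m(N)$ for some $\lambda_m$.

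For $m\ne n$ we have $|N_{mn}|=|N_{nm}|$, and this number is nonzero because $\omega(A)\neq0$. If one $\lambda_m$ vanishes, all do by Lemma~\ref{basic}(a), and $B$ is diagonal. Otherwise $C$ is full and $|C_{12}C_{23}C_{31}|=|C_{21}C_{32}C_{13}|$, which forces $\omega(C)=0$. Then $B$ is full and $\omega(B)=0$. So $g$ transposes every matrix with $\omega\ne0$, including $A$. Exchanging $h$ and $g$ completes the argument.

(c) The equation $F_3(A,A)=F_3(hA,gA)$ reads $2A_{31}A_{32}=(\pm1\pm1)A_{13}A_{23}$.
\end{proof}

Suppose now that nothing is transposed. Choose $s(A),t(B)\in K$ with $hA=s(A)As(A)$ and $gB=t(B)Bt(B)$, and put
\[
\kappa(A,B)=s(A)\,\overline{t(B)}\in K.
\]
By \eqref{sym}, $E(\kappa A\kappa,B)=E(A,B)$ for $\kappa=\kappa(A,B)$. Conjugation by $D_j$ negates the off-diagonal entries in row $j$ and column $j$. Therefore
\begin{equation}\label{kappa}
\kappa(A,B)=D_j\quad\Longrightarrow\quad A_{mj}\bar B_{mj}=0\ \text{ for both } m\ne j,\quad\text{and}\quad F_j(A,B)=0.
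\end{equation}
Call $(A,B)$ \emph{exceptional of index $j$} if $\kappa(A,B)=D_j$ and the two terms of $F_j(A,B)$ are nonzero. These terms then cancel, and both change sign under $(h,g)$.

\begin{lemma}\label{lines}
Suppose there is an exceptional pair of index $j$, and $v_j(\cS)$ and $v_{\bar j}(\cS)$ span the plane. Then each of these sets lies in a union of two lines through the origin.
\end{lemma}
\begin{proof}
Let $L$ be the linear action of $h$ on $v_j$. The quadratic forms $(Lw)_i^2-w_i^2$ vanish on $v_j(\cS)$. If this set has three directions, they vanish identically, so $L$ is diagonal. Invariance of $F_j$ then forces $g$ to act diagonally on $v_{\bar j}$, with each term of $F_j$ preserved. This contradicts the existence of the exceptional pair. The argument for $v_{\bar j}$ is symmetric.
\end{proof}

\subsection{Classification of strictly permissible sets}
For $A\in\cS$, let $\tilde A$ be obtained from $A$ by putting zero at each position $(m,n)$ such that $B_{\bar m\bar n}=0$ for all $B\in\cS$. The erased entries never affect a payoff, so $E(A,B)$ can be computed from $\tilde A$ and $\tilde B$. A \emph{sign pattern} is one of the 64 matrices $e\in\{1,-1\}^{3\times3}$ with ones on the diagonal. The symbol $\circ$ denotes the entrywise product.

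\begin{theorem}\label{main}
A finite or infinite set $\cS$ is strictly permissible if and only if there is a sign pattern $e$ such that
\begin{equation}\label{crit}
\bigl(D_2(e\circ\tilde A)\bigr)_{A\in\cS}\quad\text{and}\quad(\bar e\circ\tilde A)_{A\in\cS}\quad\text{are rearrangements of}\quad(\tilde A)_{A\in\cS}.
\end{equation}
If some rotation in $\cS$ has no entry $\pm1$, then $\cS$ is strictly permissible if and only if, as a set of operators up to phase, it satisfies at least one of the following:
\begin{enumerate}
\item[i.] $X\cS=\cS$;
\item[ii.] $X\cS X=\cS=Z\cS Y$;
\item[iii.] $Y\cS Y=\cS=\cS X$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Condition \eqref{crit} provides bijections with $\widetilde{fA}=D_2(e\circ\tilde A)$ and $\widetilde{gB}=\bar e\circ\tilde B$. The signs $e_{mn}$ cancel in each product $A_{mn}B_{\bar m\bar n}$, so \eqref{iso} holds. Comparing diagonals shows that the solution is strict. Next, if
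\begin{equation}\label{group}
\cS=D_2D\cS D=\bar D\cS\bar D
\end{equation}
for some $D\in K$, then $fA=D_2DAD$ and $gB=\bar DB\bar D$ form a strict solution by \eqref{sym}. The choices $D=\one,D_1,D_2$ give i, ii and iii, and the choice $D=D_3$ implies i.

\emph{Necessity.} Let $(f,g)$ be a strict solution and put $hA=D_2fA$. Then $(h,g)$ is conservative, $h\cS=D_2\cS$ and $g\cS=\cS$. Whenever we obtain $D_2\cS=\cS$, both assertions follow, with all $e_{mn}=1$.

\smallskip
\emph{Case 1: nothing is transposed and no pair is exceptional.} By \eqref{kappa}, every product $A_{mn}B_{\bar m\bar n}$ is preserved. Fix $(m,n)$. If this product is nonzero for some pair, then $h$ multiplies all entries $A_{mn}$, and $g$ all entries $B_{\bar m\bar n}$, by one common sign $e_{mn}$. Otherwise $\tilde A_{mn}=\tilde A_{\bar m\bar n}=0$ for all $A$, and we put $e_{mn}=1$. This proves \eqref{crit}.

Suppose that $A_0\in\cS$ has no entry $\pm1$, and let $D=s(A_0)$. By Lemma~\ref{basic}(b), $A_0$ has at most one zero. If $\kappa(A_0,B)=D_j$, then at least three of the four off-diagonal entries in row $j$ and column $j$ of $\bar B$ vanish. So $\bar B_{jj}=\pm1$ and $\bar B$ commutes with $D_j$. It follows that $gB=\bar DB\bar D$ for every $B$, and that $\kappa(A_0,A_0)=\one$. The same argument for $\kappa(A,A_0)$ gives $hA=DAD$. Thus \eqref{group} holds.

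\smallskip
\emph{Case 2: nothing is transposed and $(A,B)$ is exceptional of index 3.} Here $v_3(A)=(a,b)$ is oblique and $v_3(B)$ is a nonzero multiple of $(a,-b)$. By Lemma~\ref{lines}, $\cS=\cS_0\cup\cS_+\cup\cS_-$, where $v_3$ vanishes on $\cS_0$ and is a nonzero multiple of $(a,\pm b)$ on $\cS_\pm$.

A nondiagonal $C\in\cS_0$ has $C_{12}C_{21}\ne0$, so $\kappa(C,C)\in\{\one,D_3\}$ by \eqref{kappa}. Hence $s(C)t(C)\in\{\one,D_3\}$. Since $C$ commutes with $D_3$, we get $h=g$ on $\cS_0$. Both $f$ and $g$ permute $\cS_0$, so $D_2\cS_0=\cS_0$.

If $C,C'$ lie in the same set $\cS_\pm$, then $F_3(C,C')$ and both its terms are nonzero, so $\kappa(C,C')=\one$. Thus $s$ has a constant value $s_\pm$ on $\cS_\pm$, and $t=\bar s_\pm$ there. Also $s_+s_-=\kappa(A,B)=D_3$. If $\{s_+,s_-\}=\{\one,D_3\}$, then $h=g$ on $\cS$. If $\{s_+,s_-\}=\{D_1,D_2\}$, then $g$ maps $\cS_\pm$ to $\cS_\mp$ by conjugation with $s_\mp$. Hence $hgC=C$ and $D_2C=fgC\in\cS$ for $C\in\cS_\pm$. In both situations $D_2\cS=\cS$.

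\smallskip
\emph{Case 3: nothing is transposed and $(A,B)$ is exceptional of index 1 or 2.} We prove $h=g$, which gives $D_2\cS=\cS$. Besides conservativity, we use only that $v_m(hC)$ and $v_m(gC)$ belong to $\pm v_m(\cS)$. So we may exchange $h$ with $g$ and $A$ with $B$, and assume that the index is 1.

Then $v_1(A)$ and $v_2(B)$ are oblique, $A_{21}B_{12}=0$, and $v_2(A),v_1(B)\ne0$ by Lemma~\ref{basic}(a). If $\kappa(A,A)$ were $D_1$ or $D_2$, then \eqref{kappa} would give $A_{12}A_{21}=A_{13}A_{23}=0$, and so $v_2(A)=0$. Hence $\kappa(A,A)\in\{\one,D_3\}$, and likewise for $\kappa(B,B)$. Moreover $\kappa(B,A)\neq D_1$, because $B_{21}A_{12}\ne0$. The identity
\[
\kappa(A,B)\kappa(B,A)\kappa(A,A)\kappa(B,B)=\one
\]
now shows that $\kappa(A,A)=D_3$ or $\kappa(B,B)=D_3$. The first alternative gives $A_{23}=0$, hence $A_{21}\ne0$ and $B_{12}=0$. The second gives $B_{13}=0$, hence $B_{12}\neq0$ and $A_{21}=0$. Either way, $v_2(A)$ and $v_1(B)$ lie on coordinate axes.

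By Lemma~\ref{lines}, each of $v_1(\cS)$ and $v_2(\cS)$ lies on one oblique line and one axis. Thus $h$ and $g$ send $v_1(A)$ to $\pm v_1(A)$, which means $s(A),t(A)\in\{\one,D_1\}$. Together with $\kappa(A,A)\in\{\one,D_3\}$, this forces $s(A)=t(A)$. Similarly $s(B)=t(B)\in\{\one,D_2\}$. By Lemma~\ref{cons}(a), $hC$ and $gC$ have the same $v_1$ and $v_2$ for every $C$. Their first two rows therefore agree, so $h=g$.

\smallskip
\emph{Case 4: some matrix is transposed.} Lemma~\ref{cons}(b) applies. If $\omega(A)\neq0$, then $v_m(A)$ and $v_m(gA)$ have equal length and coordinates of different absolute values, so they form a basis. Hence $h$, $g$ and the composition $k=hg$ act linearly on each $v_m$. The map $k$ preserves diagonals and $\omega$, so $kA=\sigma A\sigma$ for some $\sigma=\sigma(A)\in K$. Since $D_2kA=fgA\in\cS$, we are done if $k$ is the identity.

Conservativity at the profile $(gA,A)$ gives
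\begin{equation}\label{trick}
F_3(kA,gA)=F_3(A,gA),\qquad F_2(kA,gA)=F_1(A,gA).
\end{equation}
Let $\omega(A)>0$. The two terms of $F_3(A,gA)$ have absolute values $|A_{31}A_{23}|>|A_{32}A_{13}|$. By the first equation, no nonzero term changes sign. So either $\sigma=\one$, or $\sigma=D_2$ and $A_{32}A_{13}=0$.

In the latter event, Lemma~\ref{cons}(c) applied to $A$ and $gA$ gives $A_{32}=A_{13}=0$. Orthogonality of rows 1 and 3 gives $A_{11}=0$, so $A_{12}=\pm1$. For suitable signs $\epsilon,\epsilon'$ we then have
\[
F_1(A,gA)=\epsilon,\qquad F_2(kA,gA)=-\epsilon A_{21}^2+\epsilon'A_{23}A_{31}.
\]
The second equation of \eqref{trick} yields $1+A_{21}^2=|A_{23}A_{31}|\le1$. Thus $A$ is cyclic and $kA=D_2AD_2=D_3A$. Exchanging the indices 1 and 2 treats $\omega(A)<0$. We have shown that
\begin{equation}\label{alt}
\omega(A)\ne0\quad\Longrightarrow\quad kA=A,\ \text{ or $A$ is cyclic and }kA=D_3A.
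\end{equation}
In particular, $k$ acts as the identity on $v_3$.

If some $A$ with $\omega(A)\ne0$ is not cyclic, then $k$ fixes $A$ and $gA$, and is the identity by linearity. Assume that all such $A$ are cyclic. Then $v_1(A)$ and $v_1(gA)$ lie on the two axes, so $k$ acts diagonally on $v_1$. If $\cS$ contains a full matrix $B$, then $v_3(kB)=v_3(B)$ forces $kB=B$. The diagonal action on $v_1$ then fixes an oblique vector and is trivial. This excludes $kA=D_3A$ in \eqref{alt}, and $k$ is again the identity.

It remains to consider sets of diagonal and cyclic matrices, for which only \eqref{crit} is claimed. The diagonal part is invariant under left multiplication by $D_2$, by \eqref{diags}. Let $\mathcal C_\pm$ be the parts with $\omega=\pm1$. On $\mathcal C_+$ we have $v_1=(\pm1,0)$, so by linearity the same alternative of \eqref{alt} holds throughout $\mathcal C_+$. Hence $D\mathcal C_+=\mathcal C_+$ for $D=D_2$ or $D=D_1$. Linearity also gives $g(DA)=DgA$ on $\mathcal C_+$, so $\mathcal C_-=g\mathcal C_+$ is invariant under the same $D$.

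If $D=D_2$, then $D_2\cS=\cS$. If $D=D_1$, take $e_{mn}=(D_2)_{mm}$ for $m\neq n$. For cyclic $A$ this gives $D_2(e\circ A)=A$ and $\bar e\circ A=D_1A$, so \eqref{crit} holds.
\end{proof}

Type i is the symmetry used in \cite{f16,fgs}. The family $\{U(\theta,\alpha,\alpha)\}$, whose invariance was shown in \cite{fsmp}, is an earlier instance of type ii. Each of ii and iii expresses invariance under a group of order four for which $\{I,iX\}$ is an orbit. Adding any further orbits gives a strictly permissible set.

\subsection{Unrestricted isomorphisms and small extensions}
Call $A$ \emph{regular} if it is full and $|A_{13}A_{23}|\ne|A_{31}A_{32}|$. The regular rotations form an open dense subset of $\SO$.

\begin{theorem}\label{loose}
A set $\cS$ containing a regular strategy is permissible if and only if
$\cS=D_2D\cS O=\bar D\cS\bar O$ for some $D\in K$ and $O\in\SO$.
\end{theorem}
\begin{proof}
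Sufficiency follows from \eqref{sym}. Conversely, let $(f,g)$ solve \eqref{iso} and put $Q=\overline{g\one}$. The profile $(\one,\one)$ gives $f\one=D_2Q$. Hence $hA=D_2(fA)Q^T$ and $g'B=(gB)\bar Q^T$ form a conservative pair.

A regular $A_0$ has $\omega(A_0)\ne0$, so nothing is transposed, by Lemma~\ref{cons}(b,c). Since $A_0$ is full, \eqref{kappa} shows that $\kappa(A_0,B)=D_j$ only if $\bar B$ commutes with $D_j$. Likewise $\kappa(A,A_0)=D_j$ only if $A$ commutes with $D_j$. In particular $\kappa(A_0,A_0)=\one$. With $D=s(A_0)$ we obtain $hA=DAD$ and $g'B=\bar DB\bar D$. Take $O=DQ$.
\end{proof}

\begin{lemma}\label{strict}
If $\{\one,D_2\}$ is the only pair $\{C,D_2C\}$ contained in $\cS$, then every solution of \eqref{iso} is strict. Every permissible set with at most four strategies is strictly permissible.
\end{lemma}
\begin{proof}
On classical profiles, \eqref{iso} gives $f\one=D_2fD_2$, $g\one=D_2gD_2$ and $f\one=D_2\overline{g\one}$. The first two equations put $f\one$ and $g\one$ in $\{\one,D_2\}$. The third then forces $g\one=\one$ and $f\one=D_2$. A four-element set containing a second pair is of type i.
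\end{proof}

Suppose that $\diag A=D_2\diag A$, that is, $A_{11}=A_{33}=0$. Then $A_{12}A_{32}=0$, so
\begin{equation}\label{two}
A_{13}=\pm1,\ \ E(A,A)=(0,0,2q)\qquad\text{or}\qquad A_{31}=\pm1,\ \ E(A,A)=(q,q,0),
\end{equation}
where $q^2=A_{22}^2(1-A_{22}^2)$. For $\cS=\{\one,D_2,A\}$, a strict solution fixes $A$, and it exists exactly when \eqref{two} holds with $q=0$. This leaves the 12 signed permutation matrices in $\SO$ with $A_{11}=A_{33}=0$. They are the 24 operators of \cite{fs}.

\begin{proposition}\label{four}
A four-element set $\{\one,D_2,A,B\}$ is permissible if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $D_2A$ and $D_2B$ are payoff equivalent to $A$ and $B$, in either order;
\item[(b)] $A_{13}=\pm1$, $0<|A_{22}|<1$, and $B\in\{D_1AD_1,D_2AD_2\}$;
\item[(c)] $A_{31}=\pm1$, $0<|A_{22}|<1$, and $B=D_2AD_2$.
\end{enumerate}
The sets in (b) and (c) violate \eqref{old}.
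\end{proposition}
\begin{proof}
By Lemma~\ref{strict} we may consider strict solutions. Those with $g$ the identity give exactly (a). Suppose that $g$ exchanges $A$ and $B$. By \eqref{diags}, $\diag A=\diag B=D_2\diag A$, so \eqref{two} applies to both matrices, with the same $|q|$.

Consider the four vectors $E$ on $\{A,B\}^2$. If $f$ fixes $A$ and $B$, then $(f,g)$ and $(g,f)$ show that all four agree up to the signs of their coordinates. If $f$ exchanges $A$ and $B$, then $E(B,B)=D_2E(A,A)$ and $E(B,A)=D_2E(A,B)$, and the latter equation forces $E(A,B)=0$ by \eqref{sym}. So if $q=0$, all four vectors vanish and (a) holds.

If $q\neq0$, then $A$ and $B$ fall under the same alternative of \eqref{two}, and Lemma~\ref{basic}(c) gives $B=D_jAD_j$ for some $j$.
\begin{itemize}
\item Let $A_{13}=\pm1$. For $j=3$ we get $B=D_2A$, which is in (a). For $j=1,2$ we get $E(A,B)=0$ and $E(B,B)=(0,0,-2q)$. Then \eqref{iso} holds with both maps exchanging $A$ and $B$.
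\item Let $A_{31}=\pm1$. For $j=1$ we get $B=D_2A$. For $j=3$ all four vectors are $\pm(q,q,0)$, so $D_2E(A,A)$ is missing and there is no solution. For $j=2$ we get $E(A,B)=(-q,q,0)$ and $E(B,B)=(-q,-q,0)$. Then \eqref{iso} holds with $f$ fixing $A,B$ and $g$ exchanging them.
\end{itemize}
In (b) and (c), the classical strategies give $E=(\pm A_{22},0,0)$ against $A$. Thus no member of $\cS$ gives $D_2E(A,A)$ against $A$, and \eqref{old} fails.
\end{proof}

The five classes of \cite{fgs} therefore do not exhaust the four-strategy extensions. They omit (b) and (c). Moreover, each of their bimatrices has at most one parameter, whereas the choice $B=D_2A$ in (a) already gives a three-parameter family of bimatrices.

\section{Nash equilibria in permissible extensions}
Consider the Prisoner's Dilemma
\[
\Delta_{00}=(R,R),\quad\Delta_{01}=(S,T),\quad\Delta_{10}=(T,S),\quad\Delta_{11}=(P,P),
\]
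where $T>R>P>S$ and $2R>T+S$. The standard payoffs are $(T,R,P,S)=(5,3,1,0)$.

Under \eqref{old}, either player can deviate so as to reverse his own outcome bit. For the standard payoffs, adding the two resulting equilibrium inequalities gives $4p_{00}\le p_{01}+p_{10}+2p_{11}$. The mean payoff of the players in any equilibrium therefore satisfies
\[
3p_{00}+\tfrac52(p_{01}+p_{10})+p_{11}\le\tfrac{13}5(p_{00}+p_{01}+p_{10})+\tfrac65p_{11}\le\tfrac{13}5 .
\]
Sets of type ii need not obey this bound. Let $\cS_6$ consist of $I$, $iX$ and
\[
W_1=U(\tfrac\pi2,\tfrac\pi2,\tfrac{7\pi}4),\quad W_2=U(\tfrac\pi2,\tfrac{3\pi}2,\tfrac\pi4),\quad
W_3=U(\tfrac\pi2,\tfrac\pi4,\tfrac{3\pi}2),\quad W_4=U(\tfrac\pi2,\tfrac{7\pi}4,\tfrac\pi2).
\]
Here $W_1=\frac i2(X+Y+\sqrt2Z)$, and the other three equal $XW_1X$, $YW_1Z$ and $ZW_1Y$ up to phase. So $\cS_6$ is of type ii and is strictly permissible.

\begin{theorem}\label{pd}
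For every Prisoner's Dilemma, $(W_1,W_1)$ is a strict Nash equilibrium of $\Gamma_{\cS_6}$ with payoffs $(R,R)$, and it is the only pure equilibrium. It is the only equilibrium in mixed strategies if and only if $P-S<3(T-R)$. In particular, it is unique for the standard payoffs.
\end{theorem}
\begin{proof}
The rotations of $W_1,\dots,W_4$ are $W$, $D_2WD_2$, $D_1WD_3$ and $D_3WD_1$, where
\[
W=\bar W=\frac12\begin{pmatrix}-1&1&\sqrt2\\1&-1&\sqrt2\\ \sqrt2&\sqrt2&0\end{pmatrix}.
\]
For $G,H,G',H'\in K$ we have $E(GWH,G'WH')=G\overline{G'}\diag(WH\overline{H'}W^T)$. The vectors $\diag W$, $\diag(WD_1W^T)$ and $\diag(WD_2W^T)$ all equal $(-\frac12,-\frac12,0)$, and $\diag(WD_3W^T)=(0,0,-1)$. The game is symmetric, and by \eqref{prob} the payoffs of player 1 are
\[
\bordermatrix{&I&iX&W_1&W_2&W_3&W_4\cr
I&R&S&a&a&b&b\cr
iX&T&P&c&c&d&d\cr
W_1&a&b&R&b&m&d\cr
W_2&a&b&c&n&a&S\cr
W_3&c&d&m&a&P&c\cr
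W_4&c&d&d&T&b&n},
\]
where
\[
a=\tfrac{S+T+2P}4,\quad b=\tfrac{R+2T+P}4,\quad c=\tfrac{R+2S+P}4,\quad d=\tfrac{2R+S+T}4,\quad m=\tfrac{R+P}2,\quad n=\tfrac{S+T}2 .
\]
The assumptions on the payoffs give
\[
R>m>a>c,\qquad R>d>n>S,\qquad b>d>c,\qquad b>a,\qquad b>P,\qquad m>P.
\]
Hence $R$ is the strict maximum of the third column, and $(W_1,W_1)$ is a strict equilibrium.

Consider any equilibrium. It does not use $W_3$, which is strictly dominated by $W_1$. The strategy $W_2$ ties with $W_1$ against $I$ and $iX$ and is worse against everything else. So if a player uses $W_2$, the opponent uses only $I$ and $iX$. The first player then uses only $iX,W_1,W_2$. Against each of these, $W_1$ is strictly better than $I$ and $iX$, so the opponent is not playing a best response. Thus neither player uses $W_2$. Against the remaining strategies, $W_1$ strictly dominates $W_4$.

Only $I,iX,W_1$ are left. Among them, the unique best responses to $I,iX,W_1$ are $iX,W_1,W_1$, so there is no other pure equilibrium. The inequality $P-S<3(T-R)$ is equivalent to $T-a>R-c$. If it holds, choose $\lambda$ with
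\[
0<\frac{R-a}{T-a}<\lambda<\frac{R-a}{R-c}<1 .
\]
Playing $iX$ with probability $\lambda$ and $W_1$ otherwise strictly dominates $I$ in the remaining game. After $I$ is removed, $W_1$ strictly dominates $iX$, which proves uniqueness. If the inequality fails, then $R+a\ge T+c$, and the equal mixture of $I$ and $W_1$ is a second symmetric equilibrium.
\end{proof}

Unlike the cooperative equilibrium of \cite{ewl}, this one survives every relabelling of the classical game. After a row swap, for example, it becomes $(W_4,W_2)$ and still pays $(R,R)$. The number of strategies cannot be reduced.

\begin{theorem}
If $\cS$ is permissible and the extension of some Prisoner's Dilemma by $\cS$ has an equilibrium with payoffs $(R,R)$, then $|\cS|\ge6$.
\end{theorem}
\begin{proof}
Suppose $|\cS|\le5$. A total payoff of $2R$ requires $p_{00}=1$, so $A=\bar B$ for every pair $(A,B)$ in the supports. The equilibrium is therefore a pure profile $(A,B)$. Neither $D_2A$ nor $D_2B$ lies in $\cS$, since these deviations earn $T$. In particular, $A$ and $B$ are nonclassical. Let $(f,g)$ solve \eqref{iso}.

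Assume first that $\cS$ contains a nonclassical pair $\{C,D_2C\}$. Then $A=B$ is its fifth element. It is the only $C'\in\cS$ for which $D_2C'$ is not payoff equivalent to a member of $\cS$. Both $f$ and $g$ preserve this property, so they fix $A$. This contradicts \eqref{iso}, as $E(A,A)=(1,1,1)$.

Otherwise $(f,g)$ is strict by Lemma~\ref{strict}. We have $gB\ne B$, since $gB=B$ would give $fA=D_2A$. Likewise $gA\ne A$. By \eqref{diags}, two nonclassical strategies have diagonal $\diag A$, and their images under $f$ have diagonal $D_2\diag A$. There are at most three nonclassical strategies, so these diagonals coincide and $A_{11}=A_{33}=0$. The same holds for $B=\bar A$. Hence $A$ and $B$ are cyclic, with opposite values of $\omega$.

The maps $f$ and $g$ permute the cyclic members of $\cS$. A profile of cyclic strategies has a deterministic outcome if their values of $\omega$ differ, and has $E=0$ otherwise. Applying $(f,g)$ and $(g,f)$ to $(A,B)$ shows that all four deterministic outcomes occur among such profiles. So there are three cyclic strategies, and one of $A,B$ is alone in its value of $\omega$. It is the only one with two deterministic outcomes against cyclic strategies, so $g$ fixes it. This is a contradiction.
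\end{proof}

\section{Conclusions}
For the maximally entangled EWL scheme with a common strategy set, we have characterized all extensions in which a relabelling of the classical game extends to the quantum game. Once a single strategy has no rotation entry $\pm1$, exactly three symmetries account for all of them. The classification of \cite{fs} is the three-strategy case, and Proposition~\ref{four} completes the four-strategy case.

The invariance requirement does not rule out full cooperation. Six strategies are necessary and sufficient for it in every Prisoner's Dilemma. As with other finite extensions, the players must be confined to the stated set, since the objection of \cite{bh} applies when all of $\SU$ is available.

Two questions remain. We have not classified the permissible sets that are not strictly permissible and contain no regular strategy; by Lemma~\ref{strict} they have at least five elements. We also do not know whether every Prisoner's Dilemma with $P-S\ge3(T-R)$ has a permissible extension whose only equilibrium is cooperative.

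\end{document}
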